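# A short obituary for rank logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel and Pakusa proved that for every prime $q$ there is a class of finite structures on which fixed-point logic with counting (FPC) falls short of polynomial time, rank operators in characteristic other than $q$ add nothing to FPC, and solvability quantifiers over $\mathbb F_q$ close the gap. Hence rank operators over distinct prime fields are incomparable, and the original rank logic does not capture polynomial time. We give a short, elementary proof of the full theorem.

The main step concerns a matrix that is invariant under a group of order prime to $p$. Its rank modulo $p$ is the degree, modulo $p$, of a polynomial determined by integer traces. Traces are counts, and one lemma on alternating matrices shows that these counts agree on two Cai–Fürer–Immerman structures over a complete graph. Beyond elementary linear algebra we use only the Immerman–Vardi theorem.

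## 1 Introduction

*"De mortuis nil nisi bene"* is the usual advice to the writer of an obituary, and it is also wise to be brief. Rank logic, FPR, was introduced by Dawar, Grohe, Holm and Laubner [6], with one matrix rank operator for each prime field. Its career as a candidate logic for polynomial time was ended by Grädel and Pakusa [11]. This paper gives a simpler proof of their main theorem (Theorem 3 below) and of the two separations they derive from it.

**Counting and linear algebra.** Cai, Fürer and Immerman [2] showed that FPC does not capture polynomial time. Their CFI-graphs encode linear equations over $\mathbb F_2$, and the solvability of linear equations is not definable in FPC [1]. Torán [16] and Holm [12] extended the construction to other moduli. Holm used it to separate rank operators of dimension one over different fields, and the general case was settled in [11].

**Lower bounds for rank logic.** The proof in [11] makes two translations. The first replaces a rank computation by a recursion of solvability tests, using the commutativity of the automorphism group to order each orbit. The second reduces a solvability test to an ordered system by passing to symmetric solutions. The analysis of the structures then takes several steps: a classification up to isomorphism, a path argument showing that counting types are orbits, a definable order on these types, and a bijective pebble game.

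Later work has strengthened the conclusions. Grädel, Grohe, Pago and Pakusa [10] proved that counting logic defines the orbits of CFI-structures over cubic expanders. Dawar, Grädel and Pakusa [5] extended the lower bound to all linear-algebraic operators in coprime characteristic, by means of Maschke's theorem and an FPC implementation of a module isomorphism test. Lichter [14] used CFI-structures over the rings $\mathbb Z_{2^i}$ to show that even the logic $\mathrm{FPR}^*$, whose rank operator takes the prime as an input, misses polynomial time; see also [4].

**The present proof.** We keep the basic insight of [11], which is to combine definable orbits with a group of order prime to the characteristic. The two translations are replaced by one formula for the rank (Lemma 4), which does not need commutativity. The analysis of the structures is replaced by one explicit completion of an alternating matrix (Lemma 8). No game is played, and no algorithm of linear algebra is implemented on unordered sets.

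Several ingredients are borrowed.

- The averaging in Lemma 4 comes from the usual proof of Maschke's theorem.
- Recovering a characteristic polynomial from traces is Le Verrier's method. For characteristic polynomials in FPC, see [6, 3].
- Lemma 5 is related to known facts on isomorphisms of semisimple coherent algebras [5, 7]. Goenka and Thakkar [9] use an induction like that of Lemma 6 for modular second-order quantifiers.
- CFI-structures without edge nodes appear in [8, 14], and [14] also adds relations that compare pairs.
- Our linear system is the familiar affine relaxation by weights on local assignments. A close variant, with the same summation argument, is used in [15].

The contribution is the way these ingredients combine into a short proof.

Here is the idea. Let a formula define matrices $M$ and $M'$ in two structures that counting cannot tell apart. Over $\mathbb F_p$, choose $G$ with $MGM=M$. This equation is linear in $G$, so we may average $G$ over the automorphisms. The averaged matrix is constant on orbits and therefore has a counterpart $G'$ in the second structure. Now $MG$ is idempotent, so
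$$\det(\mathrm{Id}+tMG)=(1+t)^{\operatorname{rk}M}.$$
Over the integers, the left side is determined by the traces of the powers of $MG$. These count weighted closed walks and agree with the traces for $M'G'$. Hence $\operatorname{rk}M'\ge\operatorname{rk}M$, and equality follows by symmetry.

## 2 Logics with rank and solvability operators

Structures are finite, non-empty and relational. Matrices are indexed by unordered finite sets. For an integer matrix $M$, we write $\operatorname{rk}_p M$ for the rank of its reduction modulo the prime $p$.

We use the logics of [11]. Formulas of FPC are evaluated in a structure $\mathfrak A$, whose elements are called *vertices*, extended by a second sort $(\mathbb N,+,\cdot,0,1)$. The logic has Boolean connectives, quantifiers, inflationary fixed points and counting terms.

Each bound number variable is bounded by a closed numeric term. A tuple of bound variables therefore runs through a set $A^\ell\times P$, where $P$ is a finite set of tuples of numbers. We call such a set a *range*. A counting term gives the number of tuples in a range that satisfy a formula. The values of a term without free number variables are polynomially bounded in $|A|$.

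**Rank operators.** Let $\Theta$ be a numeric term, and let two tuples of its variables run through ranges $I$ and $J$. For each assignment to its other variables, $\Theta$ defines an integer $I\times J$ matrix $M$. The rank operator for $p$ forms a term with value $\operatorname{rk}_pM$.

For a set $\Omega$ of primes, $\mathrm{FPR}_\Omega$ extends FPC by these operators for $p\in\Omega$. The logic FPR allows all primes. In $\mathrm{FPR}^*$, the prime is supplied by a bounded number variable.

**Solvability quantifiers.** In the same way, a formula defines an $I\times J$ matrix $M$ with entries in $\{0,1\}$. The quantifier $\mathsf{slv}_p$ asserts that $M\lambda=\mathbf 1$ has a solution over $\mathbb F_p$, where $\mathbf 1$ is the all-ones vector. Adding these quantifiers for $p\in\Omega$ to FPC gives $\mathrm{FPS}_\Omega$. We write $\mathrm{FPS}_q$ for $\mathrm{FPS}_{\{q\}}$.

**Expressive power.** A *query* on a class of structures assigns to each member a relation of fixed arity $m\ge0$ on its vertices, compatibly with isomorphisms. We compare logics by the queries they define, in all arities. The system $M\lambda=\mathbf 1$ is solvable exactly when appending columns $\mathbf 1$ to $M$ leaves the rank unchanged. Together with Gaussian elimination, this gives
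$$\mathrm{FPC}\le\mathrm{FPS}_\Omega\le\mathrm{FPR}_\Omega\le\mathrm{FPR}^*\le\mathrm{PTIME}.\tag{1}$$

The Immerman–Vardi theorem [13, 17] states that fixed-point logic defines every polynomial-time query on linearly ordered finite structures. We apply it only to an initial segment of the number sort, in the following form.

> If $R\subseteq\mathbb N^r$ is decidable in polynomial time on unary inputs and $b$ is a closed FPC-term, then an FPC-formula defines the restriction of $R$ to numbers at most $b$.

## 3 Separating the prime fields

We prove the following results of Grädel and Pakusa.

**Theorem 1.** *If $\Omega\ne\Omega'$ are sets of primes, then $\mathrm{FPS}_\Omega\ne\mathrm{FPS}_{\Omega'}$ and $\mathrm{FPR}_\Omega\ne\mathrm{FPR}_{\Omega'}$.*

**Theorem 2.** $\mathrm{FPR}<\mathrm{FPR}^*\le\mathrm{PTIME}$.

Both follow from the main theorem. Its last sentence is a small addition that makes Theorem 2 immediate.

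**Theorem 3.** *Each prime $q$ admits a class $\mathcal K_q$ of structures on which*

- *(a) $\mathrm{FPS}_\Omega=\mathrm{FPC}$ whenever $q\notin\Omega$;*
- *(b) $\mathrm{FPR}_\Omega=\mathrm{FPS}_\Omega$ for every set $\Omega$ of primes;*
- *(c) $\mathrm{FPC}<\mathrm{PTIME}$;*
- *(d) $\mathrm{FPS}_q=\mathrm{PTIME}$.*

*Moreover, the classes share one vocabulary, and there is a single $\mathrm{FPR}^*$-sentence $\chi^*$ that is not equivalent to an FPC-sentence on any of them.*

*Proof of Theorem 1.* By symmetry, let $q\in\Omega\setminus\Omega'$. On $\mathcal K_q$, both logics for $\Omega$ equal PTIME. Both logics for $\Omega'$ equal FPC, which is strictly weaker. ∎

*Proof of Theorem 2.* An FPR-sentence equivalent to $\chi^*$ would mention only finitely many primes. For any other prime $q$, parts (a) and (b) would make it equivalent to an FPC-sentence on $\mathcal K_q$, a contradiction. ∎

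To prove Theorem 3, we fix $q$. We first list sufficient conditions, then define the class, and finally check the conditions.

### Sufficient conditions

The class $\mathcal K_q$ will consist of the isomorphic copies of structures $\mathfrak A^n_0$ and $\mathfrak A^n_1$, where $n$ runs through an infinite set of natural numbers. It comes with an FPC-term $c(x,y)$. The *type* of a tuple $\bar a$ of vertices is the matrix of numbers
$$\operatorname{tp}(\bar a)=\bigl(c(a_i,a_j)\bigr)_{i,j}.$$
If a tuple also contains numbers, its type records them and their positions as well. The *width* of a tuple, or of its type, is the number of vertex entries. Automorphisms preserve types, and the type of a tuple determines the type of every tuple formed from its entries.

We require the following for all $n$. In (I) and (II), $\bar a$ and $\bar b$ are any vertex tuples of the same type, each taken from one of $\mathfrak A_0^n,\mathfrak A_1^n$, possibly from the same one.

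- **(I)** The tuples $\bar a$ and $\bar b$ satisfy the same atomic formulas.
- **(II)** For each type $\sigma$ of width less than $n$, the tuples $\bar a$ and $\bar b$ have equally many extensions to a tuple of type $\sigma$.
- **(III)** A $q$-group acts on $\mathfrak A^n_d$ by automorphisms, and it is transitive on the tuples of any given type of width less than $n$.
- **(IV)** The structures $\mathfrak A^n_0$ and $\mathfrak A^n_1$ have the same size. Given $d$ and this size in unary, a copy of $\mathfrak A^n_d$ can be computed in polynomial time.
- **(V)** There is an $\mathrm{FPS}_q$-sentence $\chi$, independent of $n$, that holds in $\mathfrak A^n_0$ and fails in $\mathfrak A^n_1$.

For fixed $n$, call a function on tuples from the two structures *type-determined* if it takes equal values on tuples of equal type, whether or not they lie in the same structure. Grouping summands by type and applying (II) gives the following rule.

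> **(Σ)** Let $F(\bar a,h)$ be type-determined, where $\bar ah$ has width less than $n$ and $h$ runs through a range $A^\ell\times P$, with the same $\ell$ and $P$ in both structures. Then $\sum_hF(\bar a,h)$ is a type-determined function of $\bar a$.

The next lemma will reduce ranks to such sums. For $f\in\mathbb Z[t]$, let $\deg_p f$ be the degree of $f$ modulo $p$. If a group $\Gamma$ acts on the row and column indices of a matrix $X$, put $X^\gamma(i,j)=X(\gamma i,\gamma j)$. We call $X$ *invariant* if $X^\gamma=X$ for all $\gamma\in\Gamma$.

**Lemma 4.** *Let a finite group $\Gamma$ of order prime to $p$ act on $I$ and $J$, and let $M$ be an invariant integer $I\times J$ matrix. Every integer $J\times I$ matrix $G$ satisfies*
$$\deg_p\det(\mathrm{Id}+tMG)\le\operatorname{rk}_pM,$$
*and equality holds for some invariant $G$.*

*Proof.* Work over $\mathbb F_p$ and let $r=\operatorname{rk}_pM$. The coefficient of $t^s$ in the determinant is the sum of the principal $s\times s$ minors of $MG$. These vanish for $s>r$, which proves the inequality.

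Choose a linear map $H\colon\mathbb F_p^I\to\mathbb F_p^J$ that sends each vector in a basis of the image of $M$ to a preimage. Then $MHM=M$. Since $M$ is invariant, $MH^\gamma M=M$ for every $\gamma\in\Gamma$. Hence the invariant matrix
$$G=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}H^\gamma$$
satisfies $MGM=M$. So $MG$ is idempotent and has the same image as $M$, which gives $\det(\mathrm{Id}+tMG)=(1+t)^r$. Writing the entries of $G$ as integers in $\{0,\dots,p-1\}$ preserves invariance. ∎

Now fix $k$ and $n>4k$. Let $\mathfrak A,\mathfrak B\in\{\mathfrak A^n_0,\mathfrak A^n_1\}$, and let $\bar a$ in $\mathfrak A$ and $\bar b$ in $\mathfrak B$ have the same type, of width at most $k$. To a range $I=A^\ell\times P$ with $\ell\le k$ corresponds the range $I'=B^\ell\times P$. Integer matrices $X$ and $X'$, indexed by corresponding ranges of this kind, *match* if there is a single function $f$ such that
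$$X(i,j)=f(\operatorname{tp}(\bar a\,i\,j))\qquad\text{and}\qquad X'(i',j')=f(\operatorname{tp}(\bar b\,i'j'))$$
for all indices.

**Lemma 5.** *Assume (II) and (III). If $M$ and $M'$ match, then $\operatorname{rk}_pM=\operatorname{rk}_pM'$ for every prime $p\ne q$.*

*Proof.* Suppose that $X$ matches $X'$, that $Y$ matches $Y'$, and that $XY$ is defined. In
$$(XY)(i,j)=\sum_hX(i,h)\,Y(h,j)$$
the summand is a function of $\operatorname{tp}(\bar a\,i\,j\,h)$, a type of width at most $4k$. The same function gives the summands of $X'Y'$. By (Σ), $XY$ matches $X'Y'$. Again by (Σ), matching square matrices have the same trace.

Let $\Gamma$ be the stabiliser of $\bar a$ in the $q$-group given by (III). Then $M$ is $\Gamma$-invariant. Choose a $\Gamma$-invariant $G$ that attains equality in Lemma 4.

By (III), two tuples of the form $\bar a\,j\,i$ with the same type are related by a group element, and this element lies in $\Gamma$. Thus $G(j,i)$ is a function of $\operatorname{tp}(\bar a\,j\,i)$. Extend this function by zero to all other types, and use it to define a matrix $G'$ over $\mathfrak B$ that matches $G$.

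By the first paragraph, $\operatorname{tr}((MG)^s)=\operatorname{tr}((M'G')^s)$ in $\mathbb Z$ for all $s\ge1$. Every square integer matrix $X$ satisfies
$$\det(\mathrm{Id}+tX)=\exp\Bigl(\sum_{s\ge1}(-1)^{s-1}\operatorname{tr}(X^s)\,\frac{t^s}{s}\Bigr)\quad\text{in }\mathbb Q[[t]],$$
as one sees by triangularising $X$ over $\mathbb C$. Hence $\det(\mathrm{Id}+tMG)=\det(\mathrm{Id}+tM'G')$ in $\mathbb Z[t]$, and
$$\operatorname{rk}_pM=\deg_p\det(\mathrm{Id}+tMG)=\deg_p\det(\mathrm{Id}+tM'G')\le\operatorname{rk}_pM'.$$
The reverse inequality follows by symmetry. ∎

**Lemma 6.** *Assume (I)–(III), and let $\varphi(\bar x)\in\mathrm{FPR}_\Omega$ with $q\notin\Omega$. For all sufficiently large $n$, the truth value of $\varphi$ on $\mathfrak A^n_0$ and $\mathfrak A^n_1$ is type-determined.*

*Proof.* We may assume that fixed points have no vertex parameters, since these can be made additional arguments of the relation variable. Let $k$ be the number of vertex variables in $\varphi$, and let $n>4k$. We show by induction that each subformula and numeric subterm is a type-determined function of its free variables, provided that its free relation variables are interpreted by type-determined relations.

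- Atomic formulas are covered by (I), the proviso, and the induction hypothesis for their terms. Arithmetic and Boolean operations preserve the claim.
- By induction, a closed term used as a bound has the same value in both structures. So bound variables run through corresponding ranges.
- A counting term is a sum of truth values, so (Σ) applies. An existential quantifier tests whether such a sum is non-zero, and a universal quantifier is its dual.
- At two assignments of equal type, the term inside a rank operator defines matching matrices, by induction. Lemma 5 gives equal ranks.
- For a fixed point, fix the values of its number parameters. The initial stage is empty and hence type-determined. If one stage is type-determined, so is the next, by the induction hypothesis for the body. Thus the union of the stages is type-determined. ∎

**Lemma 7.** *Conditions (I)–(V) imply (a)–(d). They also imply that $\chi$ is not equivalent on $\mathcal K_q$ to an FPC-sentence.*

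*Proof.* Apply Lemma 6 to the empty tuple. It shows that every FPC-sentence has the same value in $\mathfrak A^n_0$ and $\mathfrak A^n_1$ for large $n$. By (V) and (1), this proves the last assertion and (c).

Let $Q$ be an $m$-ary polynomial-time query on $\mathcal K_q$, and let $d\in\{0,1\}$. Suppose we are given, in unary, the size of $\mathfrak A^n_d$ and an $m\times m$ matrix $\sigma$ of numbers. By (IV), we can in polynomial time build $\mathfrak A^n_d$, evaluate $c$ and $Q$ on it, and decide whether some tuple in $Q$ has type $\sigma$.

Express this test on the number sort by the Immerman–Vardi theorem, and substitute the terms $|A|$ and $c(x_i,x_j)$ for its inputs. This gives an FPC-formula $\varphi_d(\bar x)$ such that, for all $n$ and both $e\in\{0,1\}$,
$$\mathfrak A^n_e\models\varphi_d(\bar a)\iff Q(\mathfrak A^n_d)\text{ contains a tuple of type }\operatorname{tp}(\bar a).$$

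It suffices to define $Q$ for large $n$. Only finitely many pairs $(\mathfrak A,\bar a)$ then remain up to isomorphism, and a first-order formula identifies each of them.

For $n>m$, condition (III) shows that membership in $Q(\mathfrak A^n_d)$ depends only on $n$, $d$ and the type. So for these $n$ the $\mathrm{FPS}_q$-formula
$$(\chi\wedge\varphi_0)\vee(\neg\chi\wedge\varphi_1)$$
defines $Q$. This proves (d) and, by (1), the case $q\in\Omega$ of (b).

If $Q$ is definable in $\mathrm{FPR}_\Omega$ with $q\notin\Omega$, then Lemma 6 shows that $\varphi_0$ alone defines $Q$ for large $n$. Hence $\mathrm{FPR}_\Omega=\mathrm{FPC}$ on $\mathcal K_q$. By (1), this proves (a) and the remaining case of (b). ∎

### Construction of the class

Let $n\ge3$ be not divisible by $q$, let $[n]=\{1,\dots,n\}$, and let $d\in\{0,1\}\subseteq\mathbb F_q$. The universe of $\mathfrak A^n_d$ is the union of the $n$ *gadgets*
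$$A_d(v)=\Bigl\{(v,\mathbf x):\ \mathbf x\in\mathbb F_q^{\,n},\ \ \mathbf x_v=0,\ \ \sum_w\mathbf x_w=d\Bigr\},\qquad v\in[n].$$
Each gadget has $q^{n-2}$ elements. Since $n\ge3$, each coordinate $\mathbf x_w$ with $w\ne v$ takes all values equally often on $A_d(v)$.

The *colour* of a pair $a=(v,\mathbf x)$, $b=(w,\mathbf y)$ is
$$\operatorname{col}(a,b)=\begin{cases}(v,w,\ \mathbf x_w+\mathbf y_v)&\text{if }v\ne w,\\ (v,v,\ \mathbf x-\mathbf y)&\text{if }v=w.\end{cases}$$
Order the colours lexicographically, using $0<1<\dots<q-1$ on $\mathbb F_q$. The structure has three relations:

- $a\sim b$ holds if $v=w$;
- $Eab$ holds if $v\ne w$ and $\mathbf x_w+\mathbf y_v=0$;
- $(a,b)\prec(a',b')$ holds if $\operatorname{col}(a,b)<\operatorname{col}(a',b')$.

The term $c(x,y)$ counts the pairs $(x',y')$ with $(x',y')\prec(x,y)$.

A matrix $T\in\mathbb F_q^{n\times n}$ is *alternating* if $T_{vv}=0$ and $T_{vw}=-T_{wv}$ for all $v,w$. Its entries then sum to zero. Write $T_v$ for row $v$, and let $T$ act by
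$$(v,\mathbf x)\mapsto(v,\mathbf x+T_v).$$
This map preserves colours. If row $v$ sums to $e-d$, it maps $A_d(v)$ bijectively onto $A_e(v)$.

The *pattern* of a tuple $\bar a$ is the matrix $(\operatorname{col}(a_i,a_j))_{i,j}$. It specifies, in particular, the gadget of each entry.

**Lemma 8.** *Let $\bar a$ in $\mathfrak A^n_d$ and $\bar b$ in $\mathfrak A^n_e$ have the same pattern, and suppose that the gadget of $u\in[n]$ contains no entry of $\bar a$. Then some alternating matrix $T$ maps $\bar a$ to $\bar b$ and has row sum $e-d$ in every row other than $u$.*

*Proof.* Write $a_i=(v_i,\mathbf x^i)$ and $b_i=(v_i,\mathbf y^i)$, and let $S$ be the set of all $v_i$. Define the rows indexed by $S$ by
$$T_{v_i}=\mathbf y^i-\mathbf x^i.$$
If $v_i=v_j$, equality of colours gives $\mathbf x^i-\mathbf x^j=\mathbf y^i-\mathbf y^j$, so these rows are well defined. If $v=v_i$ and $w=v_j$ differ, it gives $\mathbf x^i_w+\mathbf x^j_v=\mathbf y^i_w+\mathbf y^j_v$, so $T_{vw}=-T_{wv}$. Each of these rows has diagonal entry zero and sum $e-d$.

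For $v\in S$ and $w\notin S$, put $T_{wv}=-T_{vw}$. Set all entries with both indices outside $S$ to zero. Finally, for each $v\notin S\cup\{u\}$, change $T_{vu}$ so that row $v$ sums to $e-d$, and put $T_{uv}=-T_{vu}$. ∎

### Checking the conditions

**Lemma 9.** *The structures $\mathfrak A^n_d$ satisfy (I)–(IV).*

*Proof.* We first prove (II) with patterns in place of types. Let $\bar a$ in $\mathfrak A^n_d$ and $\bar b$ in $\mathfrak A^n_e$ have the same pattern, and let $\sigma$ be a pattern of length less than $n$ that extends it. Choose $u\in[n]$ whose gadget is not used by $\sigma$. Lemma 8 gives a colour-preserving bijection between the complements of $A_d(u)$ and $A_e(u)$ that maps $\bar a$ to $\bar b$. It maps the extensions of $\bar a$ with pattern $\sigma$ onto those of $\bar b$.

Taking empty tuples and patterns of length $2<n$, we see that each colour occurs equally often in the two structures. Thus $c$ is the same strictly increasing function of the occurring colours in both. Two tuples therefore have the same type exactly when they have the same pattern. This proves (II). It also proves (I), because colours determine equality and the three relations.

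The alternating matrices with all row sums zero form an $\mathbb F_q$-vector space, and hence a $q$-group. This group acts on $\mathfrak A^n_d$ by automorphisms. Given two tuples in $\mathfrak A^n_d$ of the same type and of length less than $n$, apply Lemma 8 with $e=d$ and an unused gadget $u$. All rows of $T$ other than $u$ sum to zero. So does row $u$, since all entries together sum to zero. Thus $T$ lies in the group, which proves (III).

Both structures have size $nq^{n-2}$. This number determines $n$, and the construction takes time polynomial in it. This proves (IV). ∎

**Lemma 10.** *The structures $\mathfrak A^n_d$ satisfy (V).*

*Proof.* Take an unknown $\lambda_h$ over $\mathbb F_q$ for each vertex $h$, and one equation for each pair $(a,b)$:
$$\sum_{h\sim a}\lambda_h=1\qquad\text{if }\neg Eab,\tag{2}$$
$$\sum_{h\sim a,\ Ehb}\lambda_h\ +\sum_{h\sim b,\ \neg Eah}\lambda_h=1\qquad\text{if }Eab.\tag{3}$$
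The two sums in (3) run over different gadgets. So all coefficients are $0$ or $1$, and a quantifier-free formula $\alpha(a,b,h)$, independent of $q$, defines them. Let $\chi$ be the result of applying $\mathsf{slv}_q$ to $\alpha$.

The equations (2) say that each gadget has total weight $1$; every gadget occurs, since we may take $a=b$. For $v\ne w$ and $s\in\mathbb F_q$, let $\mu(v,w,s)$ be the total weight of the vertices $(v,\mathbf x)$ with $\mathbf x_w=s$. Given (2), equation (3) for $a=(v,\mathbf x)$ and $b=(w,\mathbf y)$ with $s=\mathbf x_w=-\mathbf y_v$ reads $\mu(v,w,s)+1-\mu(w,v,-s)=1$. Every triple $(v,w,s)$ arises in this way, so the equations (3) say exactly that
$$\mu(v,w,s)=\mu(w,v,-s)\qquad\text{for all }v\ne w\text{ and }s\in\mathbb F_q.\tag{4}$$

If $d=0$, give weight $1$ to each vertex $(v,\mathbf 0)$ and weight $0$ to all others. This satisfies (2) and (4).

Conversely, given a solution, consider the matrix $T$ with rows
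$$T_v=\sum_{(v,\mathbf x)\in A_d(v)}\lambda_{(v,\mathbf x)}\,\mathbf x.$$
Its diagonal is zero, and $T_{vw}=\sum_s s\,\mu(v,w,s)$ for $v\ne w$. By (4), $T$ is alternating, so its entries sum to zero. By (2), each row sums to $d$. Hence $nd=0$ in $\mathbb F_q$. Since $q$ does not divide $n$, we get $d=0$. ∎

*Proof of Theorem 3.* Lemmas 7, 9 and 10 give (a)–(d). The vocabulary $\{\sim,E,\prec\}$ and the formula $\alpha$ do not depend on $q$.

In each structure of $\mathcal K_q$, exactly a $1/q$ fraction of the pairs from different gadgets lie in $E$. So $q$ is the unique number $\pi\le|A|$ with
$$\pi\cdot|E|=|\{(a,b):a\not\sim b\}|.$$
Let $\chi^*$ state that some prime $\pi\le|A|$ satisfies this equation, and that appending all-ones columns to the matrix of $\alpha$ preserves its rank modulo $\pi$. This $\mathrm{FPR}^*$-sentence agrees with $\chi$ on each $\mathcal K_q$. By Lemma 7, it is not equivalent there to an FPC-sentence. ∎

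## 4 Discussion

The hypothesis $p\ne q$ is used once, in the division by $|\Gamma|$ in Lemma 4. The threshold $n>4k$ does not depend on $p$, and Lemmas 4–7 do not require an Abelian group.

Part of the simplicity comes from choosing the class freely, as Theorem 3 permits. Our gadgets have size exponential in $n$, so the resulting bound on the number of variables is only logarithmic in the size of the structure. The expander constructions of [10, 5] give linear bounds, and [5] covers more operators. We also obtain (b) from the two cases $q\in\Omega$ and $q\notin\Omega$, without a general translation of rank into solvability. The separate result of [11] on first-order solvability logic without counting is independent of Theorem 3 and is not treated here.

Coprimality cannot be dropped from Lemma 4. Let $\mathbb Z_p$ act on itself by translation, and let $M$ be the $p\times p$ all-ones matrix, which has rank one. Every invariant $G$ satisfies $MG=gM$ for some integer $g$, so $\det(\mathrm{Id}+tMG)=1+pgt$ is constant modulo $p$. The method therefore does not reach Lichter's theorem [14], where the characteristic divides the order of the group. It would be interesting to know whether that theorem also has a proof by traces.
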